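# A Short Proof of the Sugawara Construction for Krichever–Novikov Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlichenmaier and Sheinman proved that the Sugawara operators on an admissible module of a Krichever–Novikov algebra of affine type represent a geometric central extension of the vector field algebra. We give a short proof of their theorem. Normal ordering is shown to subtract a fundamental bidifferential from the product of two currents. The commutation relations then follow by restricting two identities to the diagonal. The projective connection in the cocycle is identified and turns out to be holomorphic. An appendix treats the multi-point situation.

## 1. Introduction

The Sugawara construction turns an action of an affine Lie algebra into an action of the Virasoro algebra. It supplies the energy-momentum tensor of conformal field theories with current symmetry. In its classical form it starts from a simple or abelian Lie algebra $\mathfrak g$ with dual bases $u_i,u^i$, and from a highest weight module of level $c$ over the central extension of $\mathfrak g\otimes\mathbb C[z,z^{-1}]$. Let $2\kappa$ be the Casimir eigenvalue of the adjoint representation. If $c+\kappa\neq0$, the operators

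$$S_k=-\frac1{2(c+\kappa)}\sum_n\sum_i :\!u_i(-n)u^i(n+k)\!: \tag{1-1}$$

satisfy the Virasoro relations with central charge $c\dim\mathfrak g/(c+\kappa)$, see [6].

Krichever and Novikov [8] replaced the Laurent polynomials by the meromorphic functions on a compact Riemann surface with poles at two given points, and carried out the construction for abelian $\mathfrak g$. Bonora, Rinaldi, Russo and Wu [2] stated the result for simple $\mathfrak g$ and sketched a proof. The complete theorem, with its multi-point version, is due to Schlichenmaier and Sheinman [15, Theorems 3.1 and A.1]; see also the monographs [14], [16].

The proof in [15] regularizes the sums by cut-off functions. It uses semi-infinite wedge forms and several identities between structure constants, and it recognizes the cocycle through the classification of local cocycles ([8]; see also [13]). Another route is to complete at one marked point and quote the classical theorem in its local form [10], [17]. That yields a projective connection only as a formal series, which must still be shown to extend over the surface with the required poles.

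The proof given here uses none of these tools, and it does not assume the genus zero theorem. It rests on the identity

$$\sum_i\widehat u_i(z)\,\widehat u^i(w)=\sum_i:\!\widehat u_i(z)\,\widehat u^i(w)\!:\;+\;c\dim\mathfrak g\cdot B(z,w), \tag{1-2}$$

where $B$ is a symmetric bidifferential whose only singularity is a double pole on the diagonal. Commutators with the left side follow from the Leibniz rule. Setting $w=z$ afterwards gives both the shift $c\mapsto c+\kappa$ and the geometric cocycle. Besides the Krichever–Novikov bases, the only outside input is the classical existence of one such bidifferential.

Separating the two points and using the operator product expansion is an old method from physics [4], [7], which is standard in the theory of vertex algebras [5]. Operator expansions on Riemann surfaces were studied by Krichever and Novikov [9]. For the role of projective connections in the Sugawara construction see Ben-Zvi and Frenkel [1]. Closest to our use of $B$ is the work of Looijenga [11], who attaches normal orderings in the local Heisenberg algebra to bidifferentials. The contribution of this note is a direct proof of (1-2) for the Krichever–Novikov ordering, and the resulting proof of the whole theorem. It also shows that the projective connection is holomorphic, where [15] allows poles of order one and two at the marked points.

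*Section 2* fixes the notation. *Section 3* states three propositions and deduces the main result, Theorem 3.1. The propositions are proved in *Section 4*. The *Appendix* extends the argument to several marked points.

## 2. The Set-Up

Let $\Gamma$ be a compact Riemann surface of genus $g$ with two marked points $P_\pm$, in general position if $g\ge1$. Denote by $\mathcal A$ and $\mathcal L$ the meromorphic functions and vector fields with poles only at $P_\pm$. We fix a coordinate $z$ centred at $P_+$, identify all objects with their Laurent expansions in $z$, and write $\operatorname{res}$ for the coefficient of $z^{-1}$. For a differential with poles only at $P_\pm$, this equals the integral $\frac1{2\pi i}\int_{C_\tau}$ over a separating cycle used in [8], [15].

The Krichever–Novikov basis $A_n$ $(n\in\mathbb Z)$ of $\mathcal A$ and the dual differentials $\omega^n$ [8] have poles only at $P_\pm$. In the indexing of [15] they satisfy

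$$A_n(z)=z^n(1+O(z)),\qquad \omega^n(z)=z^{-n-1}(1+O(z)),\qquad \operatorname{res}A_n\omega^m=\delta_n^m. \tag{2-1}$$

One has $A_0=1$. The order of $A_n$ at $P_-$ is $-n-g-1$ for $-g\le n\le-1$, and $-n-g$ for the other $n\ne0$. The order of $\omega^n$ there is $-1-\operatorname{ord}_{P_-}A_n$. In particular,

$$A_n\text{ is holomorphic at }P_-\text{ for }n<-g,\qquad \omega^{-g},\dots,\omega^{-1}\text{ are holomorphic on }\Gamma. \tag{2-2}$$

Let $\mathfrak g$ be a finite-dimensional simple or abelian Lie algebra with a non-degenerate invariant symmetric form $(\cdot|\cdot)$. The *algebra of affine type* is $\widehat{\mathcal G}=(\mathfrak g\otimes\mathcal A)\oplus\mathbb Ct$, with $t$ central and

$$[x\otimes f,y\otimes h]=[x,y]\otimes fh-(x|y)\,\gamma(f,h)\,t,\qquad \gamma(f,h)=\operatorname{res}fh'. \tag{2-3}$$

A *projective connection* assigns a function $R_z$ to each local coordinate $z$, such that $R_\zeta\,\phi'^2=R_z+S(\phi)$ whenever $\zeta=\phi(z)$. Here $S$ is the Schwarzian derivative. If $R$ has poles at most at $P_\pm$, it defines the *geometric cocycle* of $\mathcal L$,

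$$\chi_R(e,f)=\frac1{12}\operatorname{res}\Big(\tfrac12(e'''f-ef''')-R\,(e'f-ef')\Big)=\frac1{12}\operatorname{res}f\,(e'''-2Re'-R'e). \tag{2-4}$$

The two expressions agree by integration by parts.

For a vector space $V$, series in two variables are taken in $V((z))((w))$. Accordingly $(z-w)^{-1}$ means $\sum_{j\ge0}w^jz^{-j-1}$. For $f\in\mathbb C[[z]]$ this gives

$$\operatorname{res}_z\frac{f(z)}{z-w}=f(w),\qquad \operatorname{res}_z\frac{f(z)}{(z-w)^2}=f'(w). \tag{2-5}$$

We call a series *regular* if it lies in $V[[z,w]][z^{-1},w^{-1}]$. In a regular series one may set $w=z$. If the result is zero, the series is $z-w$ times a regular series. Hence Taylor's formula in powers of $z-w$ holds for Laurent series, with a regular remainder. Statements about operator-valued series are meant to hold after applying them to an arbitrary vector.

**Lemma 2.1.** *If $F\in V((z))$ and $\operatorname{res}A_nF=0$ for all $n\ge N$, then $F\in z^{-N}V[[z]]$.*

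*Proof.* If $vz^{-n-1}$ is the lowest non-zero term of $F$, then $\operatorname{res}A_nF=v\neq0$. So $n<N$. ∎

Thus a series in $z$ is determined by its residues against $\mathcal A$. Applying this twice, a series $F(z,w)$ is determined by its *modes* $\operatorname{res}_z\operatorname{res}_wA_n(z)A_m(w)F(z,w)$.

A *fundamental bidifferential* is a symmetric meromorphic bidifferential on $\Gamma\times\Gamma$ which is holomorphic off the diagonal and near the diagonal has the form

$$\Big(\frac1{(z-w)^2}+r(z,w)\Big)dz\,dw,\qquad r\text{ holomorphic}. \tag{2-6}$$

Here $z,w$ are two values of any one local coordinate. *Every compact Riemann surface has a fundamental bidifferential* [3, Chapter II]. The classical example is the differential of the second kind with vanishing $a$-periods. Since

$$\frac{\phi'(z)\phi'(w)}{(\phi(z)-\phi(w))^2}=\frac1{(z-w)^2}+\frac16S(\phi)(z)+O(z-w),$$

every fundamental bidifferential defines a holomorphic projective connection on $\Gamma$ by

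$$R(z)=-6\,r(z,z). \tag{2-7}$$

## 3. The Sugawara Construction

**Definition.** A $\widehat{\mathcal G}$-module $V$ is *admissible of level $c$* if $t$ acts as the scalar $c$ and each vector is annihilated by $\mathfrak g\otimes A_n$ for all large $n$.

Fix such a module. Write $x(f)$ for the action of $x\otimes f$, and $x(n)$ for $x(A_n)$. By (2-1) the *current*

$$\widehat x(z)=\sum_nx(n)\,\omega^n(z)\quad\text{maps $V$ to $V((z))$, and}\quad \operatorname{res}f(z)\widehat x(z)=x(f)\quad(f\in\mathcal A). \tag{3-1}$$

Let $u_i,u^i$ be dual bases of $\mathfrak g$. The tensor $\sum_iu_i\otimes u^i$ is symmetric and invariant, and the Casimir operator acts on $\mathfrak g$ as a scalar $2\kappa$. This means

$$\sum_i[u_i,u^i]=0,\qquad \sum_iu_i\otimes[x,u^i]=-\sum_i[x,u_i]\otimes u^i,\qquad \sum_i[[x,u_i],u^i]=2\kappa\,x. \tag{3-2}$$

We use the normal ordering of [15]: the product $:\!x(n)y(m)\!:$ is $x(n)y(m)$ for $n\le m$, and $y(m)x(n)$ for $n>m$. Put

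$$J(z,w)=\sum_i\widehat u_i(z)\,\widehat u^i(w),\qquad T(z,w)=\frac12\sum_{n,m}\sum_i:\!u_i(n)u^i(m)\!:\,\omega^n(z)\,\omega^m(w). \tag{3-3}$$

On a given vector, only terms with both $n$ and $m$ below some bound contribute to $T(z,w)$. So $T(z,w)$ is regular by (2-1). The *Sugawara field* is $T(z)=T(z,z)$, and for $e\in\mathcal L$ the *Sugawara operator* is

$$L(e)=\operatorname{res}e(z)T(z)=\frac12\sum_{n,m}\sum_i:\!u_i(n)u^i(m)\!:\,\operatorname{res}(\omega^n\omega^me). \tag{3-4}$$

For the basis vector fields $e_k$ these are the operators $L_k$ of [15].

**Proposition 3.1.** *There is a fundamental bidifferential $B$, independent of $\mathfrak g$ and $V$, whose expansion at $(P_+,P_+)$ satisfies*

$$J(z,w)=2\,T(z,w)+c\dim\mathfrak g\cdot B(z,w). \tag{3-5}$$

**Proposition 3.2.** *For $e\in\mathcal L$, $h\in\mathcal A$ and $x\in\mathfrak g$,*

$$[L(e),x(h)]=-(c+\kappa)\,x(eh'). \tag{3-6}$$

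**Proposition 3.3.** *Let $R$ be the projective connection (2-7) of $B$. For $e,f\in\mathcal L$,*

$$[L(e),L(f)]=(c+\kappa)\big(-L([e,f])+c\dim\mathfrak g\cdot\chi_R(e,f)\big). \tag{3-7}$$

The proofs are in Section 4. Dividing (3-7) by $(c+\kappa)^2$ gives the main result.

**Theorem 3.1.** *Let $\mathfrak g$ be simple or abelian, and let $V$ be an admissible $\widehat{\mathcal G}$-module of level $c$ with $c+\kappa\ne0$. Then the operators $L^*(e)=-L(e)/(c+\kappa)$ satisfy*

$$[L^*(e),L^*(f)]=L^*([e,f])+\frac{c\dim\mathfrak g}{c+\kappa}\,\chi_R(e,f)\cdot\mathrm{id}. \tag{3-8}$$

*They therefore represent the central extension of $\mathcal L$ defined by the geometric cocycle $\frac{c\dim\mathfrak g}{c+\kappa}\chi_R$. The projective connection $R$ is holomorphic on all of $\Gamma$ and does not depend on $\mathfrak g$ or $V$.*

In particular, the bounds $\operatorname{ord}_{P_+}R\ge-1$ and $\operatorname{ord}_{P_-}R\ge-2$ of [15, Theorem 3.1] hold.

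*Remark.* Reversing the normal ordering for one pair $(n,m)$ preserves (3-5) if $\pm\gamma(A_m,A_n)\,\omega^n(z)\omega^m(w)$ is added to $B$. The proofs of Propositions 3.2 and 3.3 use only (3-5) and the regularity of $T(z,w)$ and of $B-(z-w)^{-2}$. So (3-8) holds for every ordering that differs from ours at finitely many pairs. The connection $R$ then changes by a quadratic differential with poles only at $P_\pm$.

## 4. The Proof of Propositions 3.1, 3.2 and 3.3

### Proof of Proposition 3.1

By (2-3) and (3-2), the $(n,m)$-mode of $J-2T$ is $c\dim\mathfrak g\cdot\beta_{nm}$, where

$$\beta_{nm}=\gamma(A_m,A_n)\quad(n>m),\qquad \beta_{nm}=0\quad(n\le m). \tag{4-1}$$

So we need a fundamental bidifferential with modes $\beta_{nm}$. Take any fundamental bidifferential $B_0$. Its modes $b_{nm}$ have two properties.

(a) $b_{nm}-b_{mn}=\gamma(A_m,A_n)$.

Indeed, the symmetric term $r$ in (2-6) contributes nothing to the difference. Write $A_n=\sum f_jz^j$ and $A_m=\sum h_jz^j$. The term $(z-w)^{-2}=\sum_{j>0}jz^{-j-1}w^{j-1}$ contributes

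$$\sum_{j>0}j\,(f_jh_{-j}-h_jf_{-j})=\sum_{j\in\mathbb Z}jf_jh_{-j}=\operatorname{res}A_mA_n'.$$

(b) $b_{nm}=0$ if $m\ge0$ or $n<-g$.

To see this, expand $B_0(z,w)=\sum_{j\ge0}\theta_j(z)w^j$. No negative power of $w$ occurs, which settles the case $m\ge0$. Each $\theta_j$ is a global differential with a pole only at $P_+$, because $B_0$ is holomorphic off the diagonal. For $n<-g$ the same is true of $A_n\theta_j$ by (2-2), so its residue vanishes.

By (a), the matrix $s_{nm}=\beta_{nm}-b_{nm}$ is symmetric. For $n\le m$ it equals $-b_{nm}$, which by (b) vanishes unless $-g\le n\le m\le-1$. Hence $s_{nm}=0$ unless both indices lie in $[-g,-1]$. By (2-2),

$$B(P,Q)=B_0(P,Q)+\sum_{-g\le n,m\le-1}s_{nm}\,\omega^n(P)\,\omega^m(Q) \tag{4-2}$$

is again a fundamental bidifferential. By (2-1) its modes are $\beta_{nm}$. ∎

### Proof of Proposition 3.2

For $x,y\in\mathfrak g$ and $h\in\mathcal A$ we have

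$$[x(h),\widehat y(z)]=h(z)\,\widehat{[x,y]}(z)+c\,(x|y)\,h'(z). \tag{4-3}$$

Indeed, by (2-3) and (3-1), both sides have residue $[x(h),y(f)]$ against every $f\in\mathcal A$. The usual operator product expansion follows.

**Lemma 4.1.** *The following series is regular:*

$$\widehat x(z)\,\widehat y(w)-\frac{\widehat{[x,y]}(w)}{z-w}-\frac{c\,(x|y)}{(z-w)^2}.$$

*Proof.* Apply the series to $v\in V$ and call the result $F(z,w)$. Choose $N\ge0$ with $x(n)v=0$ for $n\ge N$. For such $n$, (2-5) and (4-3) give

$$\operatorname{res}_zA_n(z)F(z,w)=x(n)\widehat y(w)v-[x(n),\widehat y(w)]v=\widehat y(w)x(n)v=0.$$

By Lemma 2.1, the coefficient of every power of $w$ in $F$ lies in $z^{-N}V[[z]]$. ∎

Since $B$ is scalar, (3-5) shows that $2T(z,w)$ and $J(z,w)$ have the same commutator with any operator. The Leibniz rule, (4-3) and the second identity in (3-2) give

$$2\,[x(h),T(z,w)]=\big(h(z)-h(w)\big)\sum_i\widehat{[x,u_i]}(z)\,\widehat u^i(w)+c\,h'(z)\,\widehat x(w)+c\,h'(w)\,\widehat x(z).$$

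Apply Lemma 4.1 to the sum over $i$. The double pole is absent, because $\sum_i([x,u_i]|u^i)=\sum_i(x|[u_i,u^i])=0$. By (3-2) the sum is therefore $2\kappa\,\widehat x(w)/(z-w)$ plus a regular series. The quotient $(h(z)-h(w))/(z-w)$ is regular and takes the value $h'(z)$ at $w=z$. So we may set $w=z$, and obtain

$$[x(h),T(z)]=(c+\kappa)\,h'(z)\,\widehat x(z).$$

The residue against $e$ is (3-6). ∎

### Proof of Proposition 3.3

Integration by parts gives $x(eh')=-\operatorname{res}h\,(e\widehat x)'$. By Lemma 2.1, (3-6) can therefore be written as

$$[L(e),\widehat x(z)]=(c+\kappa)\,\big(e(z)\widehat x(z)\big)'.$$

Let $DF=\partial_z(e(z)F)+\partial_w(e(w)F)$ be the Lie derivative in both variables. The Leibniz rule gives $[L(e),J]=(c+\kappa)DJ$. Inserting (3-5), we get

$$[L(e),T(z,w)]=(c+\kappa)\Big(DT(z,w)+\tfrac12c\dim\mathfrak g\cdot DB(z,w)\Big). \tag{4-4}$$

If $F$ is regular and $F(z,z)=\varphi(z)$, then $DF$ is regular and takes the value $e\varphi'+2e'\varphi$ at $w=z$. This applies to $T(z,w)$, and to the part $r$ of $B$, for which $\varphi=-R/6$. For the singular part of $B$, Taylor's formula shows that

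$$D\,\frac1{(z-w)^2}=\frac{e'(z)+e'(w)}{(z-w)^2}-2\,\frac{e(z)-e(w)}{(z-w)^3}$$

is regular, with value $(\frac12-\frac13)e'''=\frac16e'''$ at $w=z$. Setting $w=z$ in (4-4) thus gives

$$[L(e),T(z)]=(c+\kappa)\Big(eT'+2e'T+\frac{c\dim\mathfrak g}{12}\,(e'''-2Re'-R'e)\Big). \tag{4-5}$$

Now take the residue against $f$. The first two terms in the bracket yield $\operatorname{res}(e'f-ef')T=-L([e,f])$. By (2-4), the last one yields $c\dim\mathfrak g\cdot\chi_R(e,f)$. This is (3-7). ∎

*Example.* Formula (4-2) computes $R$. For $g=0$ and $A_n=z^n$ we get $B=(z-w)^{-2}$ and $R=0$, which is the classical theorem. On a torus with $P_+=0$ and $P_-=p$, take $B_0=\wp(z-w)$. Here $\omega^{-1}=dz$ and

$$A_{-1}=\zeta(z)-\zeta(z-p)+\text{const}=z^{-1}+\text{const}+\wp(p)z+\cdots.$$

Hence $b_{-1,-1}=\wp(p)$, so $B=\wp(z-w)-\wp(p)$ and $R=6\wp(p)$.

## Appendix: The Multi-Point Situation

Let poles be allowed on $I\cup O$, where $I=\{P_1,\dots,P_K\}$ and $O$ are disjoint, finite and non-empty, in general position if $g\geq1$. Fix a coordinate centred at each $P_p$, and let $\operatorname{res}$ be the sum of the residues at $I$. With this convention the algebras and cocycles are defined as before.

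We use the bases $A_{n,p}$, $\omega^{n,p}$, $e_{n,p}$ $(n\in\mathbb Z,\ 1\le p\le K)$ constructed by Schlichenmaier [12]; see also [13, Section 2]. The first two are dual under $\operatorname{res}$, and

$$\operatorname{ord}_{P_i}A_{n,p}=n+1-\delta_{ip},\qquad \operatorname{ord}_{P_i}\omega^{n,p}=-n-\delta_{ip},\qquad \operatorname{ord}_{P_i}e_{n,p}=n+2-\delta_{ip}. \tag{A-1}$$

At each $Q\in O$, the orders of $A_{n,p}$ and $e_{n,p}$ are at least $-a_Qn-C$, with constants $a_Q>0$ and $C$. In particular there is an $M$ such that $A_{n,p}$ is holomorphic on $O$ for $n<-M$. Admissibility and normal ordering refer to the first index.

**Theorem A.1.** *Let $\mathfrak g$ be simple or abelian, and let $V$ be admissible of level $c$ with $c+\kappa\neq0$. Then (3-6) and (3-8) hold in the multi-point situation, with a meromorphic projective connection $R$ whose poles lie in $O$. The cocycle $\chi_R$ is local: $\chi_R(e_{k,p},e_{l,q})=0$ when $|k+l|$ is large.*

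*Proof.* A series in $z$ now means a family $F_p(z)$, one for each point of $I$. A series in $z,w$ means a family $F_{pq}(z,w)$. We read $(z-w)^{-j}$ as $\delta_{pq}(z-w)^{-j}$, and setting $w=z$ means passing to $F_{pp}(z,z)$.

Then (2-5) and (3-1) remain true, and $T(z,w)$ is regular. Lemma 2.1 also holds. If $z^{-n-1}$ is the lowest power in the whole family and it occurs in $F_p$, then by (A-1) the residue $\operatorname{res}A_{n,p}F$ is a non-zero multiple of its coefficient.

In the proof of Proposition 3.1 the indices become pairs $\nu=(n,p)$ and $\mu=(m,q)$. Property (a) follows by summing over $I$. Property (b) holds with $M$ in place of $g$, by the residue theorem. We get $s_{\nu\mu}=-b_{\nu\mu}$ for $n\le m$, and $s_{\nu\mu}=-b_{\mu\nu}$ for $n>m$. In both cases $s_{\nu\mu}=0$ unless $-M\le n,m\le-1$.

So (3-5) holds with $B=B_0+\sum s_{\nu\mu}\,\omega^\nu(P)\omega^\mu(Q)$. This is a finite sum, and by (A-1) the differentials in it have poles only in $O$. Formula (2-7) therefore defines a projective connection with poles only in $O$. The proofs of Lemma 4.1 and of Propositions 3.2 and 3.3 do not use the symmetry of $B$ or its behaviour at $O$, and they apply unchanged.

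Finally, take $e=e_{k,p}$ and $f=e_{l,q}$ in the first expression of (2-4). The differential under $\operatorname{res}$ has no pole in $I$ when $k+l\gg0$, and no pole in $O$ when $k+l\ll0$. In both cases the sum of its residues at $I$ is zero. ∎

## References

1. D. Ben-Zvi, E. Frenkel, *Geometric realization of the Segal–Sugawara construction*, arXiv:math/0301206.
2. L. Bonora, M. Rinaldi, J. Russo, K. Wu, *The Sugawara construction on genus g Riemann surfaces*, Phys. Lett. B 208 (1988), 440–446.
3. J. D. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. 352, Springer, 1973.
4. P. Goddard, D. Olive, *Kac–Moody and Virasoro algebras in relation to quantum physics*, Int. J. Mod. Phys. A 1 (1986), 303–414.
5. V. G. Kac, *Vertex Algebras for Beginners*, 2nd ed., Amer. Math. Soc., 1998.
6. V. G. Kac, A. K. Raina, *Highest Weight Representations of Infinite Dimensional Lie Algebras*, World Scientific, 1987.
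7. V. G. Knizhnik, A. B. Zamolodchikov, *Current algebra and Wess–Zumino model in two dimensions*, Nucl. Phys. B 247 (1984), 83–103.
8. I. M. Krichever, S. P. Novikov, *Algebras of Virasoro type, Riemann surfaces and structures of the theory of solitons*, Funktsional. Anal. i Prilozhen. 21 (1987), no. 2; *Virasoro type algebras, Riemann surfaces and strings in Minkowski space*, ibid., no. 4.
9. I. M. Krichever, S. P. Novikov, *Algebras of Virasoro type, energy-momentum tensor and operator expansions on Riemann surfaces*, Funktsional. Anal. i Prilozhen. 23 (1989), no. 1, 24–40.
10. E. Looijenga, *From WZW models to modular functors*, arXiv:1009.2245.
11. E. Looijenga, *Bidifferentials, Lagrangian projections and the Virasoro extension*, arXiv:2510.08208.
12. M. Schlichenmaier, *Central extensions and semi-infinite wedge representations of Krichever–Novikov algebras for more than two points*, Lett. Math. Phys. 20 (1990), 33–46.
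13. M. Schlichenmaier, *Local cocycles and central extensions for multi-point algebras of Krichever–Novikov type*, arXiv:math/0112116.
14. M. Schlichenmaier, *Krichever–Novikov Type Algebras: Theory and Applications*, De Gruyter, 2014.
15. M. Schlichenmaier, O. K. Sheinman, *Sugawara construction and Casimir operators for Krichever–Novikov algebras*, arXiv:q-alg/9512016.
16. O. K. Sheinman, *Current Algebras on Riemann Surfaces*, De Gruyter, 2012.
17. A. Tsuchiya, K. Ueno, Y. Yamada, *Conformal field theory on universal family of stable curves with gauge symmetries*, Adv. Stud. Pure Math. 19 (1989), 459–566.
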